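\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem*{unremark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\ge0}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\LS}{\mathsf L}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\title[Homothetic copies by exchange]{Homothetic Copies of Polytopes\\by an Exchange Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \(F_X(N)\) be the largest number of positive homothetic copies of a finite set \(X\subset\R^d\) among \(N\) points. Mou recently found \(F_X(N)\), up to a linear error, whenever \(X\) has a regular unimodular triangulation. We give a short self-contained proof. A geometric mean handles a single simplex, and exchanging two copies in an optimal partition reduces the general case to that one.

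We also give short proofs of Mou's exact values for simplices, the square and the three-dimensional cube, without using binomial barcodes.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, a configuration is a finite set \(X\subset\R^d\) that lies in no hyperplane. A \emph{copy} of \(X\) in a set \(S\) is a map \(c(\bv x)=\bv t+\lambda\bv x\), with \(\bv t\in\R^d\) and \(\lambda>0\), such that \(c(X)\subseteq S\). Let \(F_X(N)\) be the largest number of copies of \(X\) in an \(N\)-point subset of \(\R^d\).

The order of growth \(N^{1+1/d}\) was established for cubes by van Kreveld and de Berg~\cite{KB}, and as an upper bound for every configuration by Elekes and Erd\H{o}s~\cite{EE}. In 2026, Mou~\cite{Mou} found the leading coefficient for a large class of configurations. To state the result, let \(\Lambda\) be the group generated by the differences of points of \(X\). When \(\Lambda\) is a lattice of rank \(d\), set
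\[
\nu=\frac{\vol(\conv X)}{\det\Lambda}.
\]
Regular and unimodular triangulations are recalled in Section~\ref{sec:asymptotic}.

\begin{theorem}[{\cite[Theorem~1.1]{Mou}}]\label{thm:main}
If \(\Lambda\) is a lattice of rank \(d\) and \(\conv X\) has a regular unimodular triangulation with vertices in \(X\), then
\[
F_X(N)=\frac{N^{1+1/d}}{(d+1)\nu^{1/d}}+O_X(N).
\]
The triangulation has \(e=d!\,\nu\) maximal simplices, so the coefficient of \(N^{1+1/d}\) equals \((d!/e)^{1/d}/(d+1)\).
\end{theorem}

Our purpose is a simpler proof of this theorem. The argument in~\cite{Mou} first determines \(F_X\) exactly for a simplex. This takes a joint induction with three inequalities for binomial expansions, one of which is drawn from Frohmader~\cite{Frohmader}. The point set is then divided into balanced cells, found by minimizing a convex function of \(e\) real weights.

We need neither step. For a simplex, we take a geometric mean of two elementary bounds, and the sharp constant comes out of one integral. For a general configuration, we partition the copies instead of the points. The classes can then be made equal by definition, and a single exchange shows that they use essentially disjoint sets of points. The whole proof is in Sections~\ref{sec:simplex} and~\ref{sec:asymptotic}.

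The remaining two sections concern exact values and are not used for Theorem~\ref{thm:main}. Put \(\Delta_d=\{\bv0,\bv e_1,\ldots,\bv e_d\}\). Every integer \(N\ge0\) has a unique expansion \(N=\sum_{i=1}^d\binom{n_i}{i}\) with \(n_d>\cdots>n_1\ge0\), and the Kruskal--Katona function~\cite{Katona,Kruskal} is \(K_d(N)=\sum_{i=1}^d\binom{n_i}{i+1}\).

\begin{theorem}[{\cite[Theorem~2.4]{Mou}}]\label{thm:simplex}
We have \(F_{\Delta_d}(N)=K_d(N)\) for all \(d\ge1\) and \(N\ge0\).
\end{theorem}

\begin{theorem}[{\cite[Example~6.3]{Mou}}]\label{thm:cube}
We have \(F_{\{0,1\}^3}(n^3)=\sum_{j=1}^{n-1}j^3\) for all \(n\ge1\).
\end{theorem}

Both results, and the formula for squares in Example~\ref{ex:square}, will follow from one inequality for \(K_d\), which we prove directly. We do not reprove the general barcode criterion of~\cite{Mou} or its other applications. A closing remark shows that effective barcodes need not exist, contrary to \cite[Conjecture~1.4]{Mou}.

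Several ingredients are taken from~\cite{Mou}: the count by parallel slices, the plan of reducing to the simplices of the triangulation, the scores in \eqref{eq:score} (which appear there with added weights), the cut in Lemma~\ref{lem:cut}, and the lattice constructions. We include proofs of all that we use. The principle that the classes of an optimal partition are separated by hyperplanes is familiar in optimization; see Barnes, Hoffman and Rothblum~\cite{BHR}.

On the line, Theorem~\ref{thm:main} concerns arithmetic progressions. For these, \'Abrego, Fern\'andez-Merchant, Katz and Kolesnikov~\cite{AFKK} had found the exact maximum by dividing the point set into balanced intervals. For translates of a simplex, the exact maximum is due to \'Abrego, Fern\'andez-Merchant and Llano~\cite{AFLtranslates}.

\section{An upper bound for simplices}\label{sec:simplex}

The function \(F_X\) is nondecreasing, and it is unchanged by invertible affine transformations of \(X\). A copy is determined by the images of any two points. One image suffices if another is confined to a hyperplane.

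\begin{lemma}\label{lem:hyperplane}
Let \(X\) be a configuration, \(\bv x\in X\), and \(H\) a hyperplane. At most \(|S\setminus H|\) copies of \(X\) in a finite set \(S\) map \(\bv x\) into \(H\).
\end{lemma}
\begin{proof}
Write \(H=\{\eta=q\}\) with \(\eta\) linear, and fix \(\bv y\in X\) with \(\eta(\bv y)\ne\eta(\bv x)\). If \(c(\bv x)\in H\), then
\[
\eta(c(\bv y))-q=\lambda\bigl(\eta(\bv y)-\eta(\bv x)\bigr).
\]
So \(c(\bv y)\) lies in \(S\setminus H\) and determines \(\lambda\), and hence \(c\).
\end{proof}

\begin{proposition}\label{prop:simplex}
Put \(\gamma_d=(d!)^{1/d}/(d+1)\). Then \(F_{\Delta_d}(N)\le\gamma_dN^{1+1/d}\).
\end{proposition}
\begin{proof}
We use induction on \(d\), starting from \(F_{\Delta_1}(N)=\binom N2\). Let \(d\ge2\), and let \(S\) be an extremal \(N\)-point set. List the level hyperplanes of \(z_1+\cdots+z_d\) that meet \(S\) in increasing order as \(H_1,\ldots,H_r\). Let \(N_j\) count the points of \(S\) on the first \(j\) of them.

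A copy maps \(\bv e_1,\ldots,\bv e_d\) into a common \(H_j\), and \(\bv0\) into an earlier hyperplane. For fixed \(j\), there are at most \(N_{j-1}\) such copies, by Lemma~\ref{lem:hyperplane} applied to \(S\cap(H_1\cup\cdots\cup H_j)\). Each is also determined by its facet in \(H_j\), which is a copy of a fixed \((d-1)\)-simplex. Therefore
\begin{equation}\label{eq:slices}
F_{\Delta_d}(N)\le\sum_{j=1}^r\min\bigl\{N_{j-1},\,F_{\Delta_{d-1}}(N_j-N_{j-1})\bigr\}.
\end{equation}
Now use \(\min\{a,b\}\le a^{1/d}b^{(d-1)/d}\). Since \(\gamma_{d-1}^{(d-1)/d}=(d!)^{1/d}/d\), the induction hypothesis gives
\[
F_{\Delta_d}(N)\le\frac{(d!)^{1/d}}{d}\sum_{j=1}^rN_{j-1}^{1/d}(N_j-N_{j-1})
\le\frac{(d!)^{1/d}}{d}\int_0^Nx^{1/d}\,dx=\gamma_dN^{1+1/d}.\qedhere
\]
\end{proof}

\section{Regular triangulations and the leading coefficient}\label{sec:asymptotic}

Consider a triangulation of \(\conv X\) whose maximal simplices have vertex sets \(X_1,\ldots,X_e\subseteq X\). It is \emph{unimodular} if each of these simplices has volume \(\det\Lambda/d!\). It is \emph{regular} if there are heights \(w:X\to\R\) and affine functions \(\ell_i(\bv x)=\bv u_i\cdot\bv x+b_i\) with \(\ell_i=w\) on \(X_i\) and \(\ell_i<w\) on \(X\setminus X_i\). In that case
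\begin{equation}\label{eq:regular}
\ell_i(\bv x)\ge\ell_j(\bv x)\qquad(\bv x\in X_i,\ 1\le j\le e).
\end{equation}
Also \(\bv u_i\ne\bv u_j\) for \(i\ne j\), because \(\ell_i-\ell_j\) is positive on \(X_i\setminus X_j\) and negative on \(X_j\setminus X_i\).

\begin{theorem}\label{thm:regular}
If \(X\) has a regular triangulation with \(e\) maximal simplices, then
\[
F_X(N)\le\gamma_d\,e^{-1/d}N^{1+1/d}+(d+1)e^2N\qquad(N\ge1).
\]
\end{theorem}
\begin{proof}
Suppose that an \(N\)-point set \(S\) contains \(M\) copies of \(X\). Give the copy \(c(\bv x)=\bv t+\lambda\bv x\) the scores
\begin{equation}\label{eq:score}
\sigma_i(c)=\bv u_i\cdot\bv t-\lambda b_i=\bv u_i\cdot c(\bv x)-\lambda\ell_i(\bv x)\qquad(1\le i\le e),
\end{equation}
where the second expression is valid for every \(\bv x\). Among all partitions of the copies into classes \(\mathcal C_1,\ldots,\mathcal C_e\) of size at least \(\lfloor M/e\rfloor\), choose one maximizing \(\sum_i\sum_{c\in\mathcal C_i}\sigma_i(c)\). Put
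\[
V_i=\bigcup_{c\in\mathcal C_i}c(X_i)\subseteq S.
\]

Let \(i\ne j\). For \(c\in\mathcal C_i\), \(\bv x\in X_i\), \(c'\in\mathcal C_j\) and \(\bv x'\in X_j\), we have
\[
(\bv u_i-\bv u_j)\cdot c(\bv x)\ \ge\ \sigma_i(c)-\sigma_j(c)\ \ge\ \sigma_i(c')-\sigma_j(c')\ \ge\ (\bv u_i-\bv u_j)\cdot c'(\bv x').
\]
The middle inequality says that exchanging \(c\) and \(c'\) does not increase the total score. The outer ones follow from \eqref{eq:regular}, \eqref{eq:score} and the positivity of the scales. Thus some hyperplane \(H_{ij}\) weakly separates \(V_i\) from \(V_j\), and in particular \(V_i\cap V_j\subseteq H_{ij}\).

The sets \(W_i=V_i\setminus\bigcup_{j\ne i}V_j\) are disjoint, so \(|W_i|\le N/e\) for some \(i\). A copy in this class \(\mathcal C_i\) either maps the simplex \(X_i\) into \(W_i\), or maps one of its \(d+1\) vertices into one of the \(e-1\) hyperplanes \(H_{ij}\). Proposition~\ref{prop:simplex} and Lemma~\ref{lem:hyperplane} give
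\[
\lfloor M/e\rfloor\le|\mathcal C_i|\le\gamma_d(N/e)^{1+1/d}+(d+1)(e-1)N.
\]
The theorem follows, as \(M\le e\lfloor M/e\rfloor+e\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Adding the volumes of the maximal simplices gives \(e=d!\,\nu\). Hence \(\gamma_de^{-1/d}=1/((d+1)\nu^{1/d})\), and Theorem~\ref{thm:regular} is the required upper bound.

After an affine change of coordinates, we may assume \(\bv0\in X\) and \(\Lambda=\Z^d\). Then \(P=\conv X\) has volume \(\nu\). The boundary of \(jP\) meets \(O_X(j^{d-1})\) unit lattice cubes, so
\[
E(j):=|jP\cap\Z^d|=\nu j^d+O_X(j^{d-1})\qquad(j\ge1).
\]
Given \(N\ge1\), the largest \(m\ge0\) with \(E(m)\le N\) therefore satisfies \(m=(N/\nu)^{1/d}+O_X(1)\). By convexity, each pair with \(\lambda\in\{1,\ldots,m\}\) and \(\bv t\in(m-\lambda)P\cap\Z^d\) is a copy of \(X\) in \(mP\cap\Z^d\). Consequently,
\[
F_X(N)\ge\sum_{j=0}^{m-1}E(j)=\frac{\nu m^{d+1}}{d+1}+O_X(m^d)
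=\frac{N^{1+1/d}}{(d+1)\nu^{1/d}}+O_X(N).\qedhere
\]
\end{proof}

\section{Exact values for simplices}\label{sec:exact}

We prove Theorem~\ref{thm:simplex} by making the sum in \eqref{eq:slices} telescope.

For \(\bv z\in\N^d\), put \(s_i(\bv z)=z_1+\cdots+z_i\), and order \(\N^d\) by comparing \((s_d,\ldots,s_1)\) lexicographically. This order is preserved by translations. Let \(I_d(N)\) consist of the first \(N\) points, and let \(\LS_d(N)\) count those among them with \(z_1>0\). It is convenient to set \(K_0(0)=0\) and \(K_0(y)=\infty\) for \(y>0\).

\begin{lemma}\label{lem:identities}
For integers \(d\ge1\) and \(0\le x\le N\),
\begin{gather}
K_d(N)=\sum_{\bv z\in I_d(N)}z_1,\label{eq:sum}\\
K_d(N)=\LS_d(N)+K_d(\LS_d(N)),\label{eq:shift}\\
x\le\LS_d(N)\quad\Longleftrightarrow\quad x\le K_{d-1}(N-x).\label{eq:threshold}
\end{gather}
In particular, \(K_d\) is nondecreasing.
\end{lemma}
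\begin{proof}
Let \(\bv w\) be the \((N+1)\)st point, and put \(n_i=s_i(\bv w)+i-1\), so that \(n_d>\cdots>n_1\ge0\). Group the predecessors \(\bv z\) of \(\bv w\) by the largest \(i\) with \(s_i(\bv z)\ne s_i(\bv w)\). The first \(i\) coordinates identify group \(i\) with the points of \(\N^i\) of coordinate sum less than \(s_i(\bv w)\). There are \(\binom{n_i}{i}\) of these, and their first coordinates add up to \(\sum_{k=1}^{n_i}\binom{n_i-k}{i}=\binom{n_i}{i+1}\). This gives \eqref{eq:sum}.

Subtracting \(\bv e_1\) maps the points of \(I_d(N)\) with \(z_1>0\) onto \(I_d(\LS_d(N))\), which gives \eqref{eq:shift}.

For \(d=1\), both sides of \eqref{eq:threshold} say that \(x<N\) or \(x=0\). For \(d\ge2\), the points with a given value of \(\bv v=(z_1+z_2,z_3,\ldots,z_d)\) form a run of \(v_1+1\) consecutive points, in which the first point alone has \(z_1=0\). The runs occur in the order of \(\bv v\in\N^{d-1}\). So \(I_d(N)\) meets exactly \(N-\LS_d(N)\) runs, while the first \(p\) runs contain \(p+K_{d-1}(p)\) points. Hence \(N-\LS_d(N)\le p\) if and only if \(N\le p+K_{d-1}(p)\). Take \(p=N-x\).
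\end{proof}

\begin{lemma}\label{lem:cone}
For integers \(d\ge1\) and \(x,y\ge0\),
\[
K_d(x)+\min\{x,K_{d-1}(y)\}\le K_d(x+y).
\]
\end{lemma}
\begin{proof}
The case \(d=1\) is clear from \(K_1(x)=\binom x2\). We use induction on \(d\) and, for fixed \(d\ge2\), on \(N=x+y\).

\smallskip\noindent\textbf{Case i.} \(x\le K_{d-1}(y)\). Then \(x\le\LS_d(N)\) by \eqref{eq:threshold}, and \(x+K_d(x)\le K_d(N)\) by \eqref{eq:shift}.

\smallskip\noindent\textbf{Case ii.} \(x>K_{d-1}(y)\). Put \(x'=\LS_d(x)\), \(y'=\LS_{d-1}(y)\), \(p=x-x'\) and \(q=y-y'\). Here \(p\ge1\), since \(\bv0\in I_d(x)\). By \eqref{eq:threshold},
\[
K_{d-1}(p-1)\le x'\le K_{d-1}(p),\qquad y'\le K_{d-2}(q).
\]
From \(y'+K_{d-1}(y')=K_{d-1}(y)<x\le p+K_{d-1}(p)\) we get \(y'<p\), and hence \(K_{d-1}(y')\le x'\). The lemma in dimension \(d-1\) gives
\[
x'+y'\le K_{d-1}(p)+\min\{p,K_{d-2}(q)\}\le K_{d-1}(p+q),
\]
so \(x'+y'\le\LS_d(N)\) by \eqref{eq:threshold}. As \(x'+y'<N\), equation \eqref{eq:shift} and the induction on \(N\) yield
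\[
\begin{aligned}
K_d(N)&\ge x'+y'+K_d(x'+y')\\
&\ge x'+y'+K_d(x')+K_{d-1}(y')=K_d(x)+K_{d-1}(y).
\end{aligned}
\]
This completes both inductions.
\end{proof}

\begin{unremark}
The inequality itself is known. It is what the Kruskal--Katona theorem gives for a cone over colex initial segments, and Case~ii is \cite[Lemma~2.3]{Mou}. The intermediate bound \(x'+y'\le\LS_d(N)\) is an inequality of \'Abrego, Fern\'andez-Merchant and Llano~\cite{AFLinequality,AFLtranslates}. Passing back and forth between the two through \eqref{eq:threshold} is what removes the case analysis of binomial expansions.
\end{unremark}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
The case \(d=1\) is immediate. For \(d\ge2\), induction and Lemma~\ref{lem:cone} bound the \(j\)th term of \eqref{eq:slices} by \(K_d(N_j)-K_d(N_{j-1})\). Thus \(F_{\Delta_d}(N)\le K_d(N)\).

Conversely, \(\bv e_1\) is the last point of \(\Delta_d\) in our order. So for \(\bv z\in I_d(N)\) and \(\lambda\in\{1,\ldots,z_1\}\), the set \(\bv z-\lambda\bv e_1+\lambda\Delta_d\) lies in \(I_d(N)\). These copies are distinct, and there are \(K_d(N)\) of them by \eqref{eq:sum}.
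\end{proof}

\begin{corollary}\label{cor:increment}
Each \(K_d\), \(d\ge1\), is superadditive. For integers \(d\ge2\) and \(m,s\ge0\),
\[
K_d\left(\binom md+s\right)\le\binom m{d+1}+K_{d-1}(s).
\]
\end{corollary}
\begin{proof}
Taking disjoint translates of two extremal sets shows that \(F_{\Delta_d}=K_d\) is superadditive. The first \(\binom md\) points of \(\N^d\) are those with \(s_d\le m-d\), and they contribute \(\binom m{d+1}\) to \eqref{eq:sum}. The next \(s\) points form initial segments, of sizes \(y_1,y_2,\ldots\), of the following level sets of \(s_d\). Deleting the last coordinate turns these segments into \(I_{d-1}(y_j)\). They therefore contribute \(\sum_jK_{d-1}(y_j)\le K_{d-1}(s)\).
\end{proof}

\section{Exact values for the square and the cube}\label{sec:cube}

A \emph{cut} of \(X\) is a representation \(X=A\cup B\) by two configurations lying in opposite closed half-spaces of a hyperplane. We need two of the three bounds in \cite[Lemma~3.1]{Mou}.

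\begin{lemma}\label{lem:cut}
Let \(X=A\cup B\) be a cut, and let \(T,V\in\N\). For some integer \(u\) with \(0\le u\le T\),
\[
F_X(T+V)\le F_A(u)+\min\{F_B(V)+u,\ F_B(V+T-u)\}.
\]
\end{lemma}
\begin{proof}
Translate \(X\) so that a nonzero linear form \(\eta\) satisfies \(\eta\le0\) on \(A\) and \(\eta\ge0\) on \(B\). Let \(S\) be extremal of size \(T+V\). Sorting \(S\) by \(\eta\), choose \(q\) so that \(u\le T\) points have \(\eta<q\) and at most \(V\) have \(\eta>q\).

A copy with \(\eta(\bv t)<q\) maps \(A\) into the \(u\) lower points, so there are at most \(F_A(u)\) of these. In the same way, at most \(F_B(V+T-u)\) copies have \(\eta(\bv t)\ge q\), and at most \(F_B(V)\) have \(\eta(\bv t)>q\). Finally, fix \(\bv a\in A\) with \(\eta(\bv a)<0\). If \(\eta(\bv t)=q\), then \(\eta(c(\bv a))=q+\lambda\eta(\bv a)\), so \(c(\bv a)\) is one of the \(u\) lower points and determines \(c\).
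\end{proof}

Say that the vertex set of a simplex is \emph{built from one simplex}. Recursively, \(X\) is \emph{built from \(e\) simplices} if it has a cut \(A\cup B\) with \(A\) built from one simplex and \(B\) from \(e-1\). The indices in the next bound are unrestricted. This freedom takes the place of the reordering and matching of barcodes in~\cite{Mou}.

\begin{proposition}\label{prop:built}
Let \(d\ge2\), and let \(X\subset\R^d\) be built from \(e\) simplices. For all \(m_1,\ldots,m_e,s\in\N\),
\[
F_X\left(\sum_{i=1}^e\binom{m_i}{d}+s\right)\le\sum_{i=1}^e\binom{m_i}{d+1}+K_{d-1}(s).
\]
\end{proposition}
\begin{proof}
Put \(V=\sum_{i<e}\binom{m_i}d\), \(\beta=\sum_{i<e}\binom{m_i}{d+1}\) and \(T=\binom{m_e}d+s\). By Corollary~\ref{cor:increment}, it is enough to show that \(F_X(T+V)\le\beta+K_d(T)\). For \(e=1\), this is Theorem~\ref{thm:simplex}. For \(e>1\), induction gives \(F_B(V+y)\le\beta+K_{d-1}(y)\) for all \(y\ge0\). By Lemmas~\ref{lem:cut} and~\ref{lem:cone},
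\[
F_X(T+V)\le\beta+K_d(u)+\min\{u,K_{d-1}(T-u)\}\le\beta+K_d(T).\qedhere
\]
\end{proof}

\begin{example}[{\cite[Example~6.2]{Mou}}]\label{ex:square}
For \(n\ge1\) and \(0\le r\le2n\),
\[
F_{\{0,1\}^2}(n^2+r)=\sum_{j=1}^{n-1}j^2+\binom{\min\{r,n\}}2+\binom{\max\{r-n,0\}}2.
\]
\end{example}
\begin{proof}
The square is built from two triangles. For the upper bound, apply Proposition~\ref{prop:built} with \((m_1,m_2,s)=(n,n+1,r)\) if \(r\le n\), and with \((n+1,n+1,r-n)\) otherwise. For equality, add to \(\{0,\ldots,n-1\}^2\) the first \(r\) of the points \((n,0),\ldots,(n,n-1),(0,n),\ldots,(n-1,n)\). Each point \(\bv z\) of this set is the upper right corner of \(\min\{z_1,z_2\}\) squares, and these numbers have the stated sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Abbreviate
\[
[ijk]=\binom{n+i}3+\binom{n+j}3+\binom{n+k}3,\qquad
\langle ijk\rangle=\binom{n+i}4+\binom{n+j}4+\binom{n+k}4.
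\]
Then \(n^3=[112]+[011]\). Summing this identity over smaller \(n\) gives
\[
G:=\sum_{j=1}^{n-1}j^3=\langle112\rangle+\langle011\rangle.
\]
The grid \(\{1,\ldots,n\}^3\) contains \(G\) copies of the cube, so only the upper bound remains.

Cut \(\{0,1\}^3\) along \(x_1=x_2\) into two congruent prisms. The prism \(x_1\le x_2\) is built from three simplices: cut off \(x_1\le x_2\le x_3\) along \(x_2=x_3\), and cut the rest along \(x_1=x_3\). By Proposition~\ref{prop:built}, the common extremal function \(f\) of the prisms satisfies
\begin{equation}\label{eq:prism}
f([ijk]+s)\le\langle ijk\rangle+K_2(s)\qquad(i,j,k,s\in\N).
\end{equation}
Apply Lemma~\ref{lem:cut} with \(T=[112]\) and \(V=[011]\), and let \(u\) be the integer it provides.

\smallskip\noindent\textbf{Case i.} \(u\le[001]\). By \eqref{eq:prism} and Pascal's identity,
\[
f(u)+u+f(V)\le\langle001\rangle+[001]+\langle011\rangle=\langle112\rangle+\langle011\rangle=G.
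\]

\smallskip\noindent\textbf{Case ii.} \([001]<u\le[112]\). Divide this range at \([011]\) and \([111]\). Then one of the following rows holds, with \(s,s'\ge0\) and \(s+s'=\binom m2\):
\[
\begin{array}{c|c|c}
u&n^3-u&m\\ \hline
{[001]}+s&[112]+s'&n\\
{[011]}+s&[012]+s'&n\\
{[111]}+s&[011]+s'&n+1
\end{array}
\]
In each row, the six upper binomial indices are those of \([112]+[011]\), except that one index \(m+1\) is lowered to \(m\). Hence \eqref{eq:prism} gives
\[
f(u)+f(n^3-u)\le G-\binom m3+K_2(s)+K_2(s')\le G,
\]
because \(K_2\) is superadditive and \(K_2\bigl(\binom m2\bigr)=\binom m3\).
\end{proof}

\begin{unremark}
The analogous formula does not hold for every order polytope. Let \(\Omega^\circ_P\) be the strict order polynomial of a poset \(P\), and let \(X\) be the vertex set of its order polytope. By \cite[Theorem~1.2]{Mou}, if \(P\) has an effective barcode, then \(F_X(\Omega_P^\circ(n))=\sum_{q=0}^{n-1}\Omega_P^\circ(q)\) for all \(n\). Take for \(P\) a three-element chain together with four isolated elements. Then \(\Omega_P^\circ(n)=\binom n3n^4\), and the case \(n=3\) would give \(F_X(81)=0\). But \(|X|=4\cdot2^4=64\), so \(F_X(81)\ge1\). This poset therefore has no effective barcode, which disproves \cite[Conjecture~1.4]{Mou}.
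\end{unremark}

\end{document}
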